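# A sharp curvature threshold for the Hele-Shaw flow from a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross and Witt Nyström proved that the Hele-Shaw flow from a point, with smooth permeability $\kappa$, exists for a short time. We prove that it never develops a singularity if $\int(\Delta\log\kappa)^+\,dx\,dy\le 2\pi$, and that $2\pi$ is optimal. We also prove a sharp comparison theorem, which gives convexity of the fluid domains in nonpositive curvature and an explicit lifespan for every smooth $\kappa$. Finally, we remove the analyticity hypothesis from the global regularity theorem of Hedenmalm and Olofsson.

## 1. Introduction

Let $D\subset\mathbb C$ be a simply connected domain containing $0$, and let $\kappa$ be smooth and positive on $D$. Put $\rho=1/\kappa$ and $g=\rho|dz|^2$. Every noncompact simply connected smooth Riemannian surface has this form. The Gaussian curvature $K$ satisfies
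$$K\,dA=\tfrac12\Delta\log\kappa\,dx\,dy .$$
Here $\Delta$ is the Euclidean Laplacian. The symbols $\nabla$, $\operatorname{div}$, $dA$, $ds$ and norms of vector fields refer to $g$. We write $B_g(R)$ for the metric ball about $0$, and $k_g$ for the geodesic curvature of a boundary with respect to the inner normal.

A *flow* is a smooth family of smooth Jordan domains $0\in\Omega_t\Subset D$ that shrink to $0$ as $t\downarrow0$, whose boundaries $\Gamma_t$ have Euclidean outer normal velocity $-\kappa\,\partial_np_t$. Here $\Delta p_t=-\delta_0$ in $\Omega_t$ and $p_t=0$ elsewhere.

There is a unique maximal flow, defined on an interval $(0,T)$ (see §2). Put $\Omega_T=\bigcup_{t<T}\Omega_t$. We say that the flow *breaks down* if $\Omega_T\Subset D$. Otherwise it remains smooth until it leaves every compact subset of $D$.

### Previous results

- Ross and Witt Nyström [RW, Theorem 2.1] proved that $T>0$ for every smooth $\kappa$, with no explicit bound.
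- Hedenmalm and Shimorin [HS] excluded breakdown when $\kappa$ is real analytic and $K\le0$. They also showed that then $\Omega_t\subset B_g(\sqrt{t/\pi})$.
- Hedenmalm and Olofsson [HO] excluded breakdown when $D$ is the unit disc $\mathbb D$, $\kappa$ is real analytic, and
$$\Delta\log\kappa\le 4(1-|z|^2)^{-2}.\tag{1}$$
They expected this to remain true for smooth $\kappa$. Lin, Xu and Yu [LXY] recently showed that the constant in (1) is optimal in a related prescribed curvature problem.

These are the strongest curvature criteria I know. Both are pointwise, and (1), transplanted to discs exhausting $\mathbb C$, reduces to $K\le0$. For weak solutions on manifolds see [GR, BBL].

### New results

Let $\widehat\Omega_T$ be the union of $\overline{\Omega_T}$ and the bounded components of its complement.

**Theorem A.**

1. If the flow breaks down, then $\int_{\widehat\Omega_T}K^+dA>\pi$.
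2. If $g$ is complete and $\int_DK^+dA\le\pi$, then $T=\infty$, the $\Omega_t$ exhaust $D$, and $\Omega_t\subset B_g(C\sqrt t)$ for an absolute constant $C$.
3. For every $\varepsilon>0$ there is a smooth $\kappa$ on $\mathbb C$, with $g$ complete, $K\ge0$ and $\int K\,dA<\pi+\varepsilon$, whose flow breaks down.

Let $A_k(R)$ be the area of a disc of radius $R$ in the model surface of constant curvature $k$, and let $R_k$ be the inverse function.

**Theorem B.**

1. Suppose $t<T$, $K\le k$ on $\Omega_t$, and $kt<4\pi$. Then
$$k_g\ge\frac{2\pi-kt}{\sqrt{4\pi t-kt^2}}\quad\text{on }\Gamma_t,\qquad \Omega_t\subset\overline{B_g(R_k(t))}.$$
In particular, $K\le0$ implies $k_g\ge\sqrt{\pi/t}$.
2. Suppose $\exp_0$ is a diffeomorphism from the ball of radius $R$ onto $B_g(R)$, that $K\le k$ there, and that $kR^2\le\pi^2/4$. Then $T\ge A_k(R)$.

Equality holds in part 1 for constant curvature. It holds in part 2, with $k=0$, for the example proving Theorem A(3).

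**Theorem C.** If $D=\mathbb D$ and $\kappa$ is smooth and satisfies (1), the flow does not break down.

### Method

We use the function $P=\frac12|\nabla u|^2-u$, where $u$ is the time integral of the pressure. Such functions are classical in the torsion problem, through work of Payne, Weinberger and Philippin; see [Sp]. The vector field $\nabla P/|\nabla u|^2$ has divergence $K$. We show that either a first critical point of $u$ or a first singularity of $\Gamma_t$ requires total positive curvature at least $\pi$. Hopf's lemma makes this inequality strict.

Lemma 1 is a version of the holomorphic disc argument of [RW]. Theorem C uses an inequality from [HO], and adapts the idea in [HS, HO] of filling holes and increasing the source strength.

## 2. The maximal flow and its breakdown

We use the following facts about nonnegative solutions of $\Delta u=\rho\chi_{\{u>0\}}$, with $\rho$ smooth and positive.

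**(R1)** [KN] If the free boundary is a $C^1$ curve, with $\{u>0\}$ on one side and $u$ of class $C^2$ up to it, then it is smooth.

**(R2)** [Ca, FGS, KN] Let $x_0\in\partial\{u>0\}$. Either $\{u>0\}$ is, near $x_0$, one side of a smooth curve, or
$$u(x_0+z)=\Pi(z)+o(|z|^2)$$
for a nonzero, nonnegative quadratic form $\Pi$. In the second case $x_0$ is called *singular*.

Call a smooth Jordan domain $0\in\Omega\Subset D$ a *harmonic disc of area $t$* if some $u\in C^1(\mathbb C\setminus0)$, positive in $\Omega$ and zero elsewhere, satisfies
$$\Delta u=\rho\chi_\Omega-t\delta_0.\tag{2}$$
Then $u+\frac t{2\pi}\log|z|$ is smooth on $\overline\Omega$. There is at most one harmonic disc of a given area. Indeed, the difference of two such functions $u$ is compactly supported and is subharmonic where it is positive.

**Lemma 1.** Let $\rho_\lambda>0$ and $t_\lambda>0$ depend smoothly on a real parameter $\lambda$. If there is a harmonic disc for $\lambda=0$, there is one for all small $\lambda$. The normalized Riemann maps $F_\lambda$ and the functions $(u_\lambda+\frac{t_\lambda}{2\pi}\log|z|)\circ F_\lambda$ are jointly smooth in $\lambda$ and $\zeta\in\overline{\mathbb D}$.

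*Proof.* Choose a smooth family of real functions with $\Delta\phi_\lambda=\rho_\lambda$ near $\overline\Omega$. Fix $m\ge2$, and let $\mathcal A$ be the space of holomorphic functions in $C^{m,1/2}(\overline{\mathbb D})$. Consider the equation
$$(\partial_z\phi_\lambda)\circ F-\frac{t_\lambda+ib}{4\pi F}-S=0\quad\text{on }\partial\mathbb D.\tag{3}$$
The unknowns are $b\in\mathbb R$ and $F,S\in\mathcal A$, with $F(0)=0$ and $F'(0)>0$. For $\lambda=0$ it is solved by the Riemann map $F$, with $b=0$ and $S=(\partial_z\phi_0-\partial_zu-t_0/(4\pi z))\circ F$.

Write a variation of $F$ as $\zeta F'a$, where $a\in\mathcal A$ and $a(0)\in\mathbb R$. Use the tangential derivative of (3) to eliminate $\partial_z^2\phi_0$. The linearization of (3), multiplied by $\zeta F'$, becomes
$$\tfrac12\rho_0(F)|F'|^2\operatorname{Re}a-\frac{i\dot b}{4\pi}\frac{\zeta F'}F+\zeta F'(\zeta S'a-\dot S).$$
Every complex $C^{m,1/2}$ function on the circle is uniquely the sum of a real function and an element of $\mathcal A$ that is purely imaginary at $0$. The first summand determines $a$, and the second then determines $\dot b$ and $\dot S$. So the implicit function theorem solves (3) for small $\lambda$, with $F$ univalent on $\overline{\mathbb D}$.

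Integrating (3) against $dF$ gives $\oint\partial_z\phi_\lambda\,dz=(it_\lambda-b)/2$. The left side is purely imaginary, so $b=0$. Hence
$$u_\lambda=\phi_\lambda-\frac{t_\lambda}{2\pi}\log|z|-2\operatorname{Re}\int S\circ F^{-1}dz$$
has zero gradient on $F(\partial\mathbb D)$, and we normalize it to vanish there.

Away from the pole, $u_\lambda\circ F_\lambda$ is $C^2$-close to $u_0\circ F_0$, whose second radial derivative is positive on the circle. Thus $u_\lambda>0$ in $F_\lambda(\mathbb D)$. By (R1) the boundary is smooth. Repeating the argument at each $\lambda$ with each $m$, and using uniqueness, gives joint smoothness. ∎

Apply Lemma 1 to the densities $\rho(rz)$, with fixed area $\pi\rho(0)$. For $r=0$ the unit disc is a harmonic disc, with
$$\tilde u_0=\tfrac{\rho(0)}4\bigl(|z|^2-1-\log|z|^2\bigr).$$
We obtain functions $\tilde u_r$, and hence harmonic discs of all small areas:
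$$u_t(z)=r^2\tilde u_r(z/r),\qquad t=\pi\rho(0)r^2.\tag{4}$$

Let $(0,T)$ be the largest interval of areas for which harmonic discs $\Omega_t$ exist. By Lemma 1 they form a smooth family. By (2), $\int_{\Omega_t}v\,dA=tv(0)$ for harmonic polynomials $v$. These are dense in $C(\Gamma_t)$, by Walsh's theorem. Differentiating in $t$ therefore shows that the normal velocity is $-\kappa\partial_np_t$, so the family is a flow.

Conversely, any flow satisfies
$$\frac d{dt}\int_{\Omega_t}\eta\,dA=\eta(0)+\int p_t\,\Delta\eta\,dx\,dy$$
for test functions $\eta$. So the usual Baiocchi transform $u_t=\int_0^tp_s\,ds$ satisfies (2), and the domains are harmonic discs. This proves existence and uniqueness of the maximal flow.

Suppose $\tau\le T$ and $\Omega_\tau\Subset D$. Then $\tau<\infty$. Since $u_t$ is the logarithmic potential of the right side of (2), it increases as $t\uparrow\tau$ to a solution $u_\tau$ of (2) with $\{u_\tau>0\}=\Omega_\tau$. The convergence holds in $C^1_{loc}(\mathbb C\setminus0)$ and in $C^\infty_{loc}(\Omega_\tau\setminus0)$.

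**Lemma 2.** If the flow breaks down, $u_T$ has a singular point $x_0$.

*Proof.* The domain $\Omega_T$ is an increasing union of simply connected domains, so it is simply connected. Without singular points it would be a harmonic disc, by (R2). Lemma 1 would then contradict the maximality of $T$. ∎

**Lemma 3.** Suppose the flow breaks down and $\int_{\Gamma_t}k_g^-ds$ stays bounded as $t\uparrow T$. Then there are times $t_j\to T$ and bounded Jordan domains $H_j\subset D\setminus\Omega_{t_j}$ with the following properties. The boundary of $H_j$ consists of an arc $\gamma_j\subset\Gamma_{t_j}$ and a segment $I_j$ shrinking to $x_0$, and
$$\int_{H_j}K\,dA-\int_{\gamma_j}k_g\,ds\longrightarrow\pi.\tag{5}$$

*Proof.* By Gauss–Bonnet, $\int_{\Gamma_t}|k_g|\,ds\le C$. Take Euclidean coordinates centred at $x_0$ in which $\Pi\ge cy^2$ with $c>0$. Given a large integer $N$, choose $\varepsilon<1/N$, and then $t\in(T-1/N,T)$, so that
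$$\{|x|\le\varepsilon,\ \varepsilon/N^2\le|y|\le\varepsilon\}\subset\Omega_t .$$
The complement of $\Omega_t$ contains a path from $x_0$ to infinity. We may assume that it first leaves the square $[-\varepsilon,\varepsilon]^2$ through the side $x=\varepsilon$.

Cut the right half of the square into $N$ vertical slabs of equal width. In one of the open slabs, $\int|k_g|\,ds\le C/N$. Let $\sigma$ be its vertical midline.

An arc of $\Gamma_t$ of Euclidean length $\varepsilon/(3N)$ that starts on $\sigma$ stays in this slab. Its height changes by at most $2\varepsilon/N^2$. Its Euclidean tangent turns by $O(1/N)$, because $k_g\,ds$ differs from the Euclidean curvature element by $O(|dz|)$. Hence $\Gamma_t$ meets $\sigma$ only at angles $\pi/2+O(1/N)$.

The segment $\sigma$ meets the path, and its endpoints lie in $\Omega_t$. It therefore contains a crosscut $I$ of the exterior of $\Omega_t$. This crosscut cuts off a bounded Jordan domain $H$, which lies in $D$ because $D$ is simply connected. The two corners of $H$ have angles $\pi/2+O(1/N)$, and the total geodesic curvature of $I$ is $O(\varepsilon)$. Gauss–Bonnet on $H$ gives (5) as $N\to\infty$. ∎

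## 3. The flux identity

For $u=u_t$, define on $\Omega_t\setminus0$
$$f=|\nabla u|,\qquad h=\sqrt{2u},\qquad P=\tfrac12f^2-u,\qquad X=f^{-2}\nabla P .$$
We add a subscript $t$ when needed. Wherever $f\ne0$,
$$\operatorname{div}X=K.\tag{6}$$

To prove this, let $M$ be the Riemannian Hessian of $u$. Since $\operatorname{tr}M=1$, we have $M^2-M=-(\det M)I$. Also $\nabla P=(M-I)\nabla u$ and $\nabla f^2=2M\nabla u$. Thus
$$\langle\nabla P,\nabla f^2\rangle=-2f^2\det M.$$
Bochner's formula gives
$$\operatorname{div}\nabla P=|M|^2-1+Kf^2=-2\det M+Kf^2.$$
These two identities imply (6).

Near the origin, $P\asymp|z|^{-2}$. Near $\Gamma_t$, let $d$ be the $g$-distance to $\Gamma_t$. The equation $\operatorname{div}\nabla u=1$ gives
$$u=\tfrac12d^2+\tfrac16k_gd^3+O(d^4),\qquad P=\tfrac13k_gd^3+O(d^4).$$
So $h$, $P/h^3$ and $X$ are smooth up to $\Gamma_t$, and
$$|\nabla h|=1,\qquad P/h^3=k_g/3,\qquad X=k_g\nabla h\qquad\text{on }\Gamma_t.\tag{7}$$

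Call $t<T$ *noncritical* if $\nabla u_t\ne0$ on $\Omega_t\setminus0$. By Lemma 1 and (7) this is an open condition. The same argument applied to (4) shows that all small $t$ are noncritical.

Let $t$ be noncritical and let $c<0$ be a regular value of $P$. Then $\{P\le c\}$ is compact in $\Omega_t\setminus0$, and (6) gives
$$\int_{\{P=c\}}|X|\,ds=\int_{\{P<c\}}K\,dA.\tag{8}$$
Near a boundary point where $k_g<0$, the function $(-P)^{1/3}$ is a smooth defining function for $\Omega_t$. Hence, by (7), for every compact $B\subset\Omega_t$,
$$\int_{\Gamma_t}k_g^-ds\le\liminf_{c\uparrow0}\int_{\{P=c\}\setminus B}|X|\,ds,\tag{9}$$
where $c$ runs through regular values.

In the next two lemmas, $\tau\le T$, $\Omega_\tau\Subset D$, and every $t<\tau$ is noncritical.

**Lemma 4 (a first critical point carries flux $\pi$).** Suppose $\nabla u_\tau(z_0)=0$ at some $z_0\in\Omega_\tau\setminus0$, and let $t_j\uparrow\tau$. There are regular values $c_j\to P_\tau(z_0)$ of $P_{t_j}$ such that, for every neighbourhood $W$ of $z_0$,
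$$\liminf_j\int_{\{P_{t_j}=c_j\}\cap W}|X_{t_j}|\,ds\ge\pi .$$

*Proof.* Write $u_j,P_j,X_j$ for the objects at time $t_j$. The Hessian of $u_\tau$ at $z_0$ is singular, since a nondegenerate critical point would persist for $u_j$. Its trace is $1$. After a complex affine change of coordinates, $z_0$ is the origin, $\rho(z_0)=1$, and the Hessian is $\operatorname{diag}(0,1)$.

There are points $z_j=(0,y_j)\to z_0$ with $\partial_yu_j(z_j)=0$. Put $m_j=\partial_xu_j(z_j)$. Then $m_j\ne0$ and $m_j\to0$. At the point $z=z_j+m_j(\xi,\eta)$, locally uniformly in $(\xi,\eta)$,
$$m_j^{-1}\nabla u_j\to(1,\eta),\qquad m_j^{-1}\nabla P_j=m_j^{-1}(M_j-I)\nabla u_j\to(-1,0).$$
Thus $m_j^{-2}(P_j-P_j(z_j))\to-\xi$ in $C^1_{loc}$.

By Sard's theorem choose regular values $c_j=P_j(z_j)+o(m_j^2)$. For each $L$, the rescaled level sets $\{P_j=c_j\}$ contain arcs converging in $C^1$ to $\{\xi=0,\ |\eta|\le L\}$. The integrals of $|X_j|$ over these arcs tend to
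$$\int_{-L}^L\frac{d\eta}{1+\eta^2}.$$
Now let $L\to\infty$. ∎

**Lemma 5 (strictness).** Let $c\le0$. Suppose $z_1\in\Omega_\tau\setminus0$ is a boundary point of $\{P_\tau>c\}$ with $\nabla u_\tau(z_1)\ne0$. Let $B\subset\Omega_\tau\setminus0$ be a closed disc centred at $z_1$. Then there is $\delta>0$ such that
$$\int_{\{P_t=c'\}\setminus B}|X_t|\,ds\le\int_{\Omega_t}K^+dA-\delta$$
for all $t<\tau$ near $\tau$ and all regular values $c'<0$ near $c$.

*Proof.* Suppose $K>0$ at a point of $\{P_\tau>c\}$. Then a fixed small disc about that point misses $\{P_t<c'\}$, and (8) gives the claim.

Otherwise $K\le0$ on $\{P_\tau>c\}$. Take a point of this set very near $z_1$, and the largest open disc centred there that lies in the set. The closure of this disc lies in the interior of $B$ and contains no critical point of $u_\tau$. Its boundary contains a point $z_2$ with $P_\tau(z_2)=c$.

By (6) and Hopf's lemma, $\nabla P_\tau(z_2)\ne0$. So $\{P_t=c'\}$ contains an arc in $B$, near $z_2$, on which the integral of $|X_t|$ is at least a fixed $\delta>0$. Again (8) gives the claim. ∎

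## 4. Proof of Theorem B

### Part 1

Let $t_1$ be the given time. Fix $k'>k$ and $a>t_1$ with $k'a<4\pi$. Consider the geodesic disc of area $a$ in the model surface of curvature $k'$. Let $R'$ be its radius and $k_*$ its boundary curvature. Its function $u$ is the radial function $U$ determined by
$$U'(r)=-\frac{a-A_{k'}(r)}{A_{k'}'(r)},\qquad U(R')=0.$$
Define $\Phi>0$ and $\psi$ on $(0,\infty)$ by $\Phi(U)=|U'|$ and $\psi(s)=\frac12\Phi(s)^2-s$. The model's $P$-function is then $\psi(U)$.

By (7), $\psi(h^2/2)/h^3$ is smooth in $h\ge0$ and equals $k_*/3$ at $h=0$. Since $U=-\frac a{2\pi}\log r+O(1)$ near $r=0$, we also have
$$|\psi(s)|\le Cs^{3/2}e^{4\pi s/a}\qquad(s>0).\tag{10}$$
Identity (6) in the model reads
$$\psi''-\psi'(1+2\psi')/\Phi^2=k'.$$

For $t\le t_1$ put $Q=P-\psi(u)=\frac12(f^2-\Phi(u)^2)$ and $q=Q/h^3$. Since $\nabla f^2=2\nabla Q+2(1+\psi')\nabla u$, identity (6) and the model identity give
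$$\operatorname{div}\frac{\nabla Q}{f^2}=K-k'-\frac{2\psi'(1+2\psi')}{f^2\Phi^2}\,Q+\frac{2\psi'}{f^4}\langle\nabla u,\nabla Q\rangle,\tag{11}$$
where $\psi'$ and $\Phi$ are evaluated at $u$.

The function $q$ is smooth on $\overline{\Omega_t}\setminus0$ and varies continuously with $t$. It equals $(k_g-k_*)/3$ on $\Gamma_t$. By (10) and $t<a$, it tends to $+\infty$ at the origin, locally uniformly in $t$. We claim that $q>0$ for all $t\le t_1$.

*Small times.* In the scaling (4), $P_t(z)=r^2\tilde P_r(z/r)$, and
$$\tilde P_0=\tfrac{\rho(0)}4(\sinh s-s),\qquad s=-\log|z|^2 .$$
So $\tilde P_0/\tilde u_0^{3/2}$ is positive up to the boundary. Near the origin, $\tilde P_r\asymp|z|^{-2}$ and $e^{\tilde u_r/\rho(0)}\asymp|z|^{-1/2}$, uniformly for small $r$. Lemma 1 therefore gives
$$\tilde P_r\ge c\,\tilde u_r^{3/2}e^{\tilde u_r/\rho(0)}$$
for small $r$, with $c>0$ fixed. By (10),
$$r^{-2}|\psi(r^2\tilde u_r)|\le Cr\,\tilde u_r^{3/2}e^{4\pi r^2\tilde u_r/a}.$$
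Hence $q>0$ for small $t$.

*No first zero.* If the claim fails, there is a time $t\le t_1$ at which $q\ge0$ and $q(z_0)=0$ for some $z_0$. Then $f\ge\Phi(u)>0$ in $\Omega_t\setminus0$, so (11) holds there.

If $z_0$ is interior, the left side of (11) is nonnegative at $z_0$, while the right side equals $K-k'<0$. This is impossible.

If $z_0\in\Gamma_t$, approach it along the inner normal. There $Q=O(h^4)$, $\nabla Q=O(h^3)$, $\psi'=O(h)$ and $f\asymp\Phi\asymp h$. So the right side of (11) tends to $K(z_0)-k'<0$. On the other hand,
$$f^{-2}\nabla Q=|\nabla h|^{-2}(3q\nabla h+h\nabla q).$$
So the left side tends to $4\langle\nabla q,\nabla h\rangle(z_0)\ge0$. This contradiction proves the claim.

At time $t_1$ we now have $k_g>k_*$ and $f>\Phi(u)$. The ascending gradient line of $u$ from any point tends to the origin, and has length at most $\int_0^\infty ds/\Phi(s)=R'$. Letting $k'\downarrow k$ and $a\downarrow t_1$ proves part 1.

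### Part 2

Suppose $T<A_k(R)$, and put $R_1=R_k(T)<R$. By part 1, $\Omega_t\subset B_g(R)$ implies $\Omega_t\subset\overline{B_g(R_1)}$. By continuity the latter inclusion holds for all $t<T$, so the flow breaks down. Since $kt<2\pi$, part 1 also gives $k_g>0$. Lemma 3 now yields
$$\liminf_j\int_{H_j}K\,dA\ge\pi.$$

Because $\Gamma_t$ is strictly convex, a shortest path in $\overline{\Omega_t}$ from $0$ to an interior point is a geodesic. Thus $\overline{\Omega_t}$ is star-shaped in normal coordinates.

For large $j$, the domains $H_j$ lie in a fixed ball $B_g(R_2)$ with $R_2<R$, since their boundaries do. The outward radial ray from a point of $H_j$ misses $\overline{\Omega_{t_j}}$, so it must leave $H_j$ through $I_j$. Hence $H_j$ lies in the union of the radial segments from $0$ to $I_j$. Since $I_j$ shrinks to $x_0\ne0$, the area of $H_j$ tends to zero. This contradicts the lower bound above. ∎

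## 5. Proof of Theorem A

### Part 1

Assume that the flow breaks down and that $\int_{\widehat\Omega_T}K^+dA\le\pi$.

**Step 1: no critical point appears.** Let $\tau\in(0,T]$ be maximal such that all $t<\tau$ are noncritical. Suppose $\nabla u_\tau(z_0)=0$ for some $z_0\in\Omega_\tau\setminus0$. Put $c=P_\tau(z_0)=-u_\tau(z_0)<0$.

Lemma 4, identity (8) and Fatou's lemma give
$$\int_{\{P_\tau\le c\}}K^+dA\ge\pi.$$
So $K\le0$ on $\{P_\tau>c\}$, while $K>0$ on a nonempty open subset of $\Omega_\tau$. The interior $E$ of $\{P_\tau\le c\}$ is therefore nonempty. It is relatively compact in $\Omega_\tau\setminus0$, and $\partial E\subset\partial\{P_\tau>c\}$.

Some point $z_1\in\partial E$ has $\nabla u_\tau(z_1)\ne0$. Otherwise $u_\tau=-c$ on $\partial E$, and so $u_\tau<-c$ in $E$ by strict subharmonicity. Hopf's lemma would then give a nonzero gradient at a point where a disc in $E$ touches $\partial E$.

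Apply Lemma 5 at $z_1$, with $z_0\notin B$. The flux outside $B$ is at most $\pi-\delta$, which contradicts Lemma 4.

So $u_\tau$ has no critical point in $\Omega_\tau\setminus0$. By openness, $\tau=T$.

**Step 2: no boundary singularity appears.** By (8) and (9),
$$\int_{\Gamma_t}k_g^-ds\le\int_{\Omega_t}K^+dA,$$
so Lemma 3 applies.

The $H_j$ lie in a fixed compact subset of $D$. A point outside $\widehat\Omega_T$ is joined to infinity by a path avoiding $\overline{\Omega_T}$, so it lies in only finitely many $H_j$. Fatou's lemma gives
$$\limsup_j\Bigl(\int_{H_j}K^+dA+\int_{\Omega_{t_j}}K^+dA\Bigr)\le\pi.\tag{12}$$

*Case (a): $K>0$ somewhere in $\Omega_T$.* We claim that, for some $\delta>0$ and all $t$ near $T$,
$$\int_{\Gamma_t}k_g^-ds\le\int_{\Omega_t}K^+dA-\delta.\tag{13}$$
If $P_T>0$ throughout $\Omega_T\setminus0$, then a fixed disc on which $K>0$ misses $\{P_t<0\}$. In that case (13) follows from (8) and (9). Otherwise the nonempty set $\{P_T>0\}$ has a boundary point in the connected set $\Omega_T\setminus0$. By Step 1, Lemma 5 applies there with $c=0$, and (9) gives (13).

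Together, (5), (12) and (13) give $\pi\le\pi-\delta$, a contradiction.

*Case (b): $K\le0$ on $\Omega_T$.* Theorem B gives $k_g\ge\sqrt{\pi/T}$. By (5) and (12), the length of $\gamma_j$ tends to zero. Hence $H_j$ shrinks to a point, and $\int_{H_j}K\,dA\to0$. Since $k_g>0$, this contradicts (5). ∎

### Part 2

We use the standard level-set and iteration methods of Talenti and De Giorgi. All integrals here are with respect to $dA$, and all constants are absolute.

Huber's inequality [Hu] says that a smooth Jordan domain with area $A$ and perimeter $L$ satisfies $L^2\ge2(2\pi-\int K^+)A$, the integral being over the domain. After filling holes, we get $L^2\ge2\pi A$ for all smooth open sets compactly contained in $D$. By the coarea formula this gives $\|w\|_2\le C\|\nabla w\|_1$ for compactly supported Lipschitz $w\ge0$. Applying it to $w^{3/2}$ and using Cauchy–Schwarz,
$$\int w^2\le C\int w\,\Bigl(\int|\nabla w|^2\Bigr)^{1/2}.\tag{14}$$

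Fix $t<T$, and let $\mu(s)$ be the area of $\{u>s\}$. For regular $s$, the flux of $-\nabla u$ through $\{u=s\}$ is $t-\mu(s)\le t$. The coarea formula and Cauchy–Schwarz give $2\pi\mu\le-t\mu'$ almost everywhere. Hence $\mu(s)\le te^{-2\pi s/t}$, and so $\int u^2\le t^3$.

For a Lipschitz cutoff $\eta$ vanishing near $0$, equation (2) gives
$$\int|\nabla(\eta u)|^2+\int\eta^2u=\int u^2|\nabla\eta|^2 .$$
Put $Y(r)=\int_{D\setminus B_g(r)}u^2$. A cutoff rising from $0$ to $1$ between radii $r$ and $r+s$ gives
$$\int_{D\setminus B_g(r+s)}u\le Y(r)/s^2.$$
Now take a cutoff rising between $r+s$ and $r+2s$, and apply (14) to $\eta u$. This gives
$$Y(r+2s)\le Cs^{-3}Y(r)^{3/2}.$$

Take $r_0=\sqrt t$, $s_j=C_1\sqrt t\,2^{-j}$ with $C_1^3\ge64C$, and $r_{j+1}=r_j+2s_j$. By induction, $Y(r_j)\le64^{-j}t^3$. So $u$ vanishes outside $B_g((1+4C_1)\sqrt t)$.

Since $g$ is complete, $T<\infty$ would imply breakdown, contrary to part 1. Thus $T=\infty$.

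Finally, let $0\in V\Subset D$ be any smooth domain, with Green function $G_V$. The maximum principle gives
$$u_t\ge tG_V(\cdot,0)-\int_VG_V(\cdot,w)\,dA(w)\quad\text{in }V.$$
At each point of $V$ the right side is positive for large $t$. So the $\Omega_t$ exhaust $D$. ∎

### Part 3

Let $\ell$ be a smooth radial subharmonic function equal to $\log|z|$ for $|z|\ge1$. For $\frac12<\beta<1$ and large $a>0$, put
$$\kappa(z)=e^{2\beta\ell(z+a)}.$$
The metric is complete, $K\ge0$, and $\int K\,dA=2\pi\beta$.

Slit the region $|z+a|>1$ along the ray $z+a<0$, and put $\theta=\pi(1-\beta)<\pi/2$. The map $w=(z+a)^{1-\beta}/(1-\beta)$ is an isometry from the slit region onto the Euclidean region
$$|\arg w|<\theta,\qquad|w|>1/(1-\beta).$$
It sends $0$ to $L=a^{1-\beta}/(1-\beta)$. For large $a$, this region contains the disc $|w-L|<L\sin\theta$.

By uniqueness, for $t<t_*=\pi L^2\sin^2\theta$ the flow consists of the preimages of round discs about $L$. At time $t_*$ the disc touches the two sides of the sector at $Le^{\pm i\theta}\cos\theta$. These correspond to the same point of the $z$-plane. So the boundary touches itself, $T=t_*$, and the flow breaks down. Taking $\beta$ close to $\frac12$ proves part 3. ∎

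## 6. Proof of Theorem C

We use [HO, Lemma 3.4], which in our normalization gives the following.

**(HO)** Let $\nu$ be smooth on $\overline{\mathbb D}$, with $\nu/(1-|\zeta|^2)$ subharmonic. Suppose $\Delta v=\nu-r\delta_0$ with $r>0$. Suppose also that on $\partial\mathbb D$ the function $v$ vanishes and has nonnegative inner normal derivative. Then
$$v\ge\frac r{4\pi}\Bigl(-\log|\zeta|^2-\tfrac32+2|\zeta|^2-\tfrac12|\zeta|^4\Bigr)\ge\frac r{12\pi}(1-|\zeta|^2)^3 .$$

The conclusion remains true if $\nu\ge0$ is only bounded and smooth in the open disc. To see this, replace $\nu$ by
$$\nu_s(\zeta)=\nu(s\zeta)\frac{1-|\zeta|^2}{1-s^2|\zeta|^2},\qquad s\uparrow1.$$
These functions converge boundedly to $\nu$, so their Green potentials converge in $C^1(\overline{\mathbb D})$. Increasing $r$ by $o(1)$ preserves the sign of the normal derivative, and we pass to the limit.

Suppose now that the flow breaks down, and let $x_0$ be the singular point from Lemma 2. We construct a domain $V$ and obtain incompatible bounds on its Green function at $x_0$.

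**The domain $V$.** Take coordinates $z=x+iy$ centred at $x_0$ with $\Pi\ge cy^2$. For some $\delta_0>0$, the double cone
$$\mathcal C=\{0<|z|\le\delta_0,\ |y|\ge|z|/2\}$$
lies in $\Omega_T$. Join $i\delta_0$ to $-i\delta_0$ by a path in $\Omega_T$, and close it up with the vertical segment. This gives a loop $J\subset\Omega_T\cup\{x_0\}$.

In a small disc $|z|<\delta$ not containing the source, $J$ is just the vertical diameter. Its winding numbers about the two half-discs differ by one. We may assume that the winding number about the left half-disc is nonzero.

Given a small $\varepsilon_0$, choose $t$ so near $T$ that $\Omega_t$ contains all points of $J\cup\mathcal C$ with $|z|\ge\varepsilon_0$. By Sard's theorem choose $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ so that the boundary of $B=\{|z|<\varepsilon\}$ is transverse to $\Gamma_t$. Let $V\Subset\mathbb D$ be $\Omega_t\cup B$ with its holes filled.

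Then $V$ is a piecewise smooth Jordan domain, with $\partial V\subset\Gamma_t\cup\partial B$. Its corners have interior angles in $(\pi,2\pi)$. Let $G$ be its Green function with pole at the source.

**Lower bound.** The domain $V$ is simply connected and contains $J$ and $\mathcal C$. It therefore contains the fixed sector
$$\Sigma=\{0<|z|<\delta,\ \pi/6<\arg z<11\pi/6\}.$$
On a fixed closed disc in $\Sigma\cap\mathcal C$ we have $G\ge p_t\ge c>0$ for $t$ near $T$. Comparison with the Green function of $\Sigma$, whose opening is $5\pi/3$, gives $G\ge c\varepsilon^{3/5}$ at $z=-\varepsilon/2$. By Harnack's inequality in $B$,
$$G(x_0)\ge c\,\varepsilon^{3/5},\tag{15}$$
with $c>0$ independent of $\varepsilon$ and $t$.

**Upper bound.** Return to the original coordinates. Let $F:\mathbb D\to V$ be a Riemann map fixing $0$, and put $\nu=(\rho\circ F)|F'|^2$. By (1) and the Schwarz–Pick lemma, $\log(\nu/(1-|\zeta|^2))$ is subharmonic. Hence so is $\nu/(1-|\zeta|^2)$.

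If $V$ has interior angle $\pi\alpha$ at the boundary point $F(\zeta_0)$, then near $\zeta_0$
$$|F(\zeta)-F(\zeta_0)|\asymp|\zeta-\zeta_0|^\alpha,\qquad|F'(\zeta)|\asymp|\zeta-\zeta_0|^{\alpha-1}\tag{16}$$
by [Po, Theorem 3.9]. Here $1\le\alpha<2$, so $\nu$ is bounded.

Let $w$ solve $\Delta w=\rho-r\delta_0$ in $V$ with zero boundary values. Away from the pole, $w\circ F$ is $C^{1,\beta}$ up to the circle for every $\beta<1$. Choose $r>0$ so that the minimum of its inner normal derivative is zero, attained at $\zeta_0$ say. Put $y_0=F(\zeta_0)$. By (HO), and by (16) with $1+\beta>\alpha$,
$$w\circ F\ge\frac r{12\pi}(1-|\zeta|^2)^3,\qquad w(z)=o(|z-y_0|)\quad\text{as }z\to y_0.\tag{17}$$

The maximum principle gives $w\le u_t+(r-t)G$ in $V$. Since $w(x_0)>0=u_t(x_0)$, we have $r>t$. In $\Omega_t$, the function $w-u_t-(r-t)p_t$ is harmonic with nonnegative boundary values. So $w\ge(r-t)p_t$ there. By Hopf's lemma and (17), $y_0\notin\Gamma_t$. Therefore $y_0\in\partial B$.

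Let $v\ge0$ be the harmonic extension of $w|_{\partial B}$ to $B$, and let $\Lambda$ be a fixed upper bound for $\rho$ near $x_0$. In $B$,
$$v-\tfrac\Lambda4(\varepsilon^2-|z-x_0|^2)\le w\le v.$$
On the radius ending at $y_0$, at distance $d$ from $y_0$, Harnack's inequality gives
$$w\ge d\Bigl(\frac{v(x_0)}{2\varepsilon}-\frac{\Lambda\varepsilon}2\Bigr).$$
The second part of (17) forces $v(x_0)\le\Lambda\varepsilon^2$, and so $w(x_0)\le\Lambda\varepsilon^2$. The first part of (17), with $r>t>T/2$, then gives $1-|F^{-1}(x_0)|\le C\varepsilon^{2/3}$. Hence
$$G(x_0)\le C\varepsilon^{2/3},$$
with $C$ independent of $\varepsilon$ and $t$. Since $2/3>3/5$, this contradicts (15) for small $\varepsilon$. ∎
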